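# Meaningful Normal Forms and Full Genericity in the Distant Bang Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner, Arrial and Guerrieri characterized the meaningful terms of the distant bang calculus dBang by typability and inhabitation, and proved a surface genericity theorem. They left open whether meaningfulness has an operational characterization, and whether genericity extends to full reduction. We answer both questions. No operational characterization exists: on clash-free full normal forms, meaningfulness is $\Sigma^0_1$-complete and the theory $\mathcal H^*$ is $\Pi^0_2$-complete. The obstruction is minimal. If each variable of a term has a single simple type, possibly recursive, then the term is meaningful exactly when it is surface normalizing, and this covers the call-by-name and call-by-value embeddings. One variable occurring twice, at two finite types, already gives undecidability. Finally, we prove quantitative genericity at every depth. Its full form holds under a hypothesis on the normal form that we show to be necessary.

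## 1 Introduction

A framework that subsumes several calculi allows their common theory to be developed once. It also contains programs that mix the subsumed paradigms, and these need not behave like the programs of any one of them. This paper determines how much of the classical theory of *meaningful* terms survives when call-by-name (CBN) and call-by-value (CBV) are mixed.

**Call-by-name and call-by-value.** A term is meaningful if some test makes it produce an observable result. In CBN this is solvability [5], and in CBV it is potential valuability, also called scrutability [1, 2]. Both notions have three classical properties:

- an *operational* characterization, by termination of a suitable subreduction;
- a *logical* characterization, by typability with intersection types;
- *full genericity*: if a term has a normal form, then replacing a meaningless subterm by any other term leaves that normal form unchanged [4, 5].

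**The distant Bang calculus.** The bang calculus [10] is an untyped relative of call-by-push-value [13]. Its distant variant dBang [7] embeds both CBN and CBV. It has two incompatible kinds of results, abstractions and bangs. Consequently a normal form can be meaningless: in $x\,x$, the variable would have to be of both kinds.

**State of the Art.** Kesner, Arrial and Guerrieri [12] proved that a dBang term is meaningful if and only if it has a typing whose assumptions and argument types are inhabited. Their result follows a similar one for a calculus with pairs [8]. They also established *surface* genericity, which preserves meaningfulness but says nothing about the result computed. They observed that no operational characterization was known, and listed full genericity and separability as future work.

Quantitative full genericity is known for CBN and CBV separately [4], by a method that starts from the operational characterizations. More recently, Chardonnet, Chouquet and Kerinec [9] developed Taylor expansion for dBang. They asked for a significant fragment on which the meaningful terms are those with a non-empty Taylor normal form.

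**Our Contributions.** We call simple types *sorts*, to distinguish them from intersection types, and we allow them to be infinite.

1. On sorted terms the inhabitation condition of [12] can be dropped: meaningfulness, typability and surface normalization coincide (Theorem 11). This fragment is decidable, is closed under reduction and contains both embeddings. It also answers the question of [9].
2. Every term can be translated into a full normal form so that meaningfulness and the theory $\mathcal H^*$ are preserved and reflected (Corollary 17). Meaningfulness is undecidable even for normal forms that fail to be sorted at a single variable occurrence (Theorem 18). Hence dBang has no operational characterization of meaningfulness, and no effective analogue of Böhm's theorem (Corollary 19 and Theorem 20).
3. Genericity holds at every depth, with a step count independent of the replacing term (Theorem 23). We identify exactly the normal forms for which full genericity holds (Corollary 24).

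The negative results rest on one observation: a normal form can force every successful test to replace a given variable by the identity. Prescribing the behaviour of variables through normal forms is an old theme in the $\lambda$-calculus [6]. Here it is the clash between abstractions and bangs that does the work. For genericity we use the meaningful approximants of [4], and replace the operational characterization by closure properties in the style of [11].

**Roadmap.** Section 2 recalls dBang and its type system, and Section 3 proves closure properties of meaningfulness. Section 4 treats sorted terms, Section 5 undecidability, and Section 6 genericity. Section 7 concludes. The longer inductions are in the appendices.

## 2 The dBang-Calculus

### 2.1 Syntax and Operational Semantics

Terms, taken up to $\alpha$-conversion, are given by
$$t,u,s ::= x \mid t\,u \mid \lambda x.t \mid {!}t \mid \mathrm{der}\,t \mid t[x\backslash u].$$
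The *closure* $t[x\backslash u]$ binds $x$ in $t$, and ${!}t$ is a *bang*. We write $t\{x\backslash u\}$ for capture-avoiding substitution, $|t|$ for the number of nodes of $t$, and $I$ for $\lambda y.y$.

A *full context* $\mathtt F$ is a term with one hole $\square$. The *depth* of a hole or of a subterm occurrence is the number of bangs above it. *Surface contexts* $\mathtt S$ and surface subterms are those of depth $0$. *List contexts* are given by $\mathtt L ::= \square\mid \mathtt L[x\backslash t]$. There are three capture-free rules:
$$\mathtt L\langle\lambda x.t\rangle\,u\mapsto \mathtt L\langle t[x\backslash u]\rangle,\qquad t[x\backslash \mathtt L\langle {!}u\rangle]\mapsto \mathtt L\langle t\{x\backslash u\}\rangle,\qquad \mathrm{der}\,\mathtt L\langle {!}t\rangle\mapsto \mathtt L\langle t\rangle .$$

For $k\in\mathbb N\cup\{\omega\}$, let $\to_k$ be their closure under contexts of depth at most $k$. *Surface reduction* $\to_S$ is $\to_0$, *full reduction* $\to_F$ is $\to_\omega$, and $=_F$ is the equivalence generated by $\to_F$. Note that $(\lambda x.t)\,{!}u\to_S^* t\{x\backslash u\}$. We write $t{\Downarrow}$ if $t\to_S^*{!}u$ for some $u$.

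A term is *neutral* if it is neither of the form $\mathtt L\langle\lambda x.t\rangle$ nor of the form $\mathtt L\langle{!}t\rangle$. The *clashes* are the terms
$$\mathtt L\langle{!}s\rangle\,u,\qquad s[x\backslash\mathtt L\langle\lambda y.u\rangle],\qquad \mathrm{der}\,\mathtt L\langle\lambda y.u\rangle,\qquad t\,(\mathtt L\langle\lambda y.u\rangle),$$
where in the last case $t$ is not of the form $\mathtt L'\langle\lambda z.s\rangle$. A surface normal form is *clash-free* if none of its surface subterms is a clash. A full normal form is clash-free if none of its subterms is.

The embeddings of [7, 12] act on $\lambda$-terms with closures. The CBN embedding is
$$x^{\mathsf n}=x,\quad(\lambda x.t)^{\mathsf n}=\lambda x.t^{\mathsf n},\quad(t\,u)^{\mathsf n}=t^{\mathsf n}\,{!}u^{\mathsf n},\quad(t[x\backslash u])^{\mathsf n}=t^{\mathsf n}[x\backslash{!}u^{\mathsf n}].$$
The CBV embedding is
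$$x^{\mathsf v}={!}x,\quad(\lambda x.t)^{\mathsf v}={!}\lambda x.t^{\mathsf v},\quad(t[x\backslash u])^{\mathsf v}=t^{\mathsf v}[x\backslash u^{\mathsf v}],$$
with $(t\,u)^{\mathsf v}=\mathtt L\langle s\rangle\,u^{\mathsf v}$ if $t^{\mathsf v}=\mathtt L\langle{!}s\rangle$, and $(t\,u)^{\mathsf v}=(\mathrm{der}\,t^{\mathsf v})\,u^{\mathsf v}$ otherwise.

We use $P,Q$ for pure $\lambda$-terms. If $P\to_\beta Q$ then $P^{\mathsf n}\to_F^*Q^{\mathsf n}$. If $P$ is $\beta$-normal then $P^{\mathsf n}$ is a full normal form.

### 2.2 Quantitative Typing System

*Types* are $\sigma,\tau::=\alpha\mid M\mid M\to\sigma$, where *multitypes* $M,N,K$ are finite multisets of types. An environment $\Gamma$ maps variables to multitypes, almost all equal to $[\,]$, and $+$ is pointwise multiset union. System $\mathcal B$ has the following rules, with $J$ finite and possibly empty.

$$\frac{}{x:[\sigma]\vdash x:\sigma}\,(\mathrm{var})\qquad\frac{\Gamma,x:M\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\,(\mathrm{abs})\qquad\frac{\Gamma\vdash t:M\to\sigma\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash t\,u:\sigma}\,(\mathrm{app})$$

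$$\frac{\Gamma,x:M\vdash t:\sigma\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash t[x\backslash u]:\sigma}\,(\mathrm{es})\qquad\frac{(\Gamma_j\vdash t:\sigma_j)_{j\in J}}{+_{j\in J}\Gamma_j\vdash{!}t:[\sigma_j]_{j\in J}}\,(\mathrm{bg})\qquad\frac{\Gamma\vdash t:[\sigma]}{\Gamma\vdash\mathrm{der}\,t:\sigma}\,(\mathrm{der})$$

If $\Gamma\vdash t:\sigma$, then $(\Gamma;\sigma)$ is a *typing* of $t$, and $\Gamma(x)=[\,]$ whenever $x$ is not free in $t$. Abstractions receive only arrow types, and bangs only multitypes.

**Theorem 1** ([3, 7]; see also [12, Section 2]).

1. If $t\to_F u$, then $t$ and $u$ have the same typings.
2. A term is typable if and only if it surface-reduces to a clash-free surface normal form. In that case the lengths of its surface reductions are bounded.

## 3 Meaningfulness and Its Closure Properties

**Definition 2.** *Testing contexts* are given by $\mathtt T::=\square\mid\mathtt T\,s\mid(\lambda x.\mathtt T)\,s$. A term $t$ is *meaningful* if $\mathtt T\langle t\rangle{\Downarrow}$ for some $\mathtt T$, and *meaningless* otherwise. The theory $\mathcal H^*$, written $\equiv$, relates $t$ and $u$ when, for every $\mathtt F$, the term $\mathtt F\langle t\rangle$ is meaningful if and only if $\mathtt F\langle u\rangle$ is.

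Variables and bangs are meaningful. Testing contexts are surface contexts, and they are closed under composition.

A type $\sigma$ is *inhabited* if $\vdash s:\sigma$ for some $s$, and an environment is inhabited if all its multitypes are. Put $\mathrm{args}(M\to\sigma)=\{M\}\cup\mathrm{args}(\sigma)$ and $\mathrm{args}(\alpha)=\mathrm{args}(M)=\emptyset$. A typing $(\Gamma;\sigma)$ is *testable* if $\Gamma$ and all members of $\mathrm{args}(\sigma)$ are inhabited.

**Theorem 3** ([12, Sections 3 and 5]).

1. A term is meaningful if and only if it has a testable typing.
2. A pure $\lambda$-term $P$ is solvable if and only if $P^{\mathsf n}$ is meaningful.

The next lemma drives the undecidability results. It says that a normal form cannot use a variable if it must accept both a function and a bang in its place.

**Lemma 4 (Shape).** Let $t$ be a surface normal form with $y:M\vdash t:\sigma$ and $y:N\vdash t:\tau$. Suppose that $M$ contains only arrow types and $N$ only multitypes. Then $t$ is $y$, an abstraction or a bang. In particular, a surface normal form typable in the empty environment is an abstraction or a bang.

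*Proof.* We use induction on $t$. If $t$ is a variable, it must be $y$. It remains to exclude the forms $t'u$, $\mathrm{der}\,t'$ and $u[w\backslash t']$. In each of them, the two derivations type $t'$ under sub-multisets of $M$ and $N$. By induction, $t'$ is $y$, an abstraction or a bang.

If $t=t'u$, then $t'$ has an arrow type in both derivations. It is not a bang, and by the second derivation it is not $y$. So it is an abstraction, and $t$ is a redex.

In the other two cases, $t'$ has a multitype in both derivations. It is not an abstraction, and by the first derivation it is not $y$. So it is a bang, and again $t$ is a redex.

For the last claim take $M=N=[\,]$. ∎

**Lemma 5.**

1. If $\vdash s:M$, then $s\to_S^*{!}r$ with $\vdash r:\sigma$ for all $\sigma\in M$.
2. We have $s{\Downarrow}$ if and only if $\vdash s:[\,]$. Hence $\Downarrow$ is invariant under $=_F$.
3. Sub-multisets of inhabited multitypes are inhabited.
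4. If $\Gamma\vdash t:\sigma$ and $\Gamma$ is inhabited, then $\sigma$ is inhabited.

*Proof.* By Theorem 1, $s$ has a surface normal form of type $M$, which is a bang by Lemma 4. This gives (1). Item (2) follows from (1), Theorem 1 and $\vdash{!}r:[\,]$. For (3), apply (bg) to some of the judgments given by (1). For (4), discharge each assumption of $\Gamma$ by (es), using an inhabitant. ∎

**Lemma 6 (Closure).**

1. Meaningfulness is invariant under $=_F$.
2. If $t\{x\backslash u\}$ is meaningful, so is $t$.
3. If $\mathtt S\langle t\rangle$ is meaningful, so is $t$.

*Proof.* Item (1) follows from Theorems 1 and 3. For (2), if $\mathtt T\langle t\{x\backslash u\}\rangle{\Downarrow}$, test $t$ with $\mathtt T\langle(\lambda x.\square)\,{!}u\rangle$.

For (3), by Theorem 3 it suffices to show that in every rule other than (bg), a testable conclusion has testable premises. The environments $\Gamma$ and $\Delta$ of the premises are inhabited by Lemma 5(3). The multitype $M$ is inhabited too: in (abs) it belongs to $\mathrm{args}(M\to\sigma)$, and in (app) and (es) we apply Lemma 5(4) to the right premise. Finally, the type of each premise is a multitype, or $\sigma$, or $M\to\sigma$, so its arguments are inhabited. ∎

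**Remark 7.** In the arXiv version of [12], surface genericity is derived from a lemma stating that testability propagates through *all* rules. This fails for (bg). The judgment $\vdash{!}(\lambda x.xx):[[M\to\sigma,M]\to\sigma]$ is testable, but its premise is not, since $[M\to\sigma,M]$ is not inhabited. Theorem 3 does not depend on that lemma, and we do not use it. Corollary 24(1) gives an independent proof of surface genericity.

## 4 One Sort per Variable: Meaningfulness = Normalizability

The term $x\,x$ is meaningless because it uses $x$ in two incompatible ways. Simple types exclude this, and allowing infinite types keeps the whole of untyped CBN and CBV.

**Definition 8.** *Sorts* are the finite or infinite trees generated by $A,B::=o\mid{!}A\mid A\Rightarrow B$. Given a map $\Theta$ from variables to sorts, we derive $\Theta\vdash x::\Theta(x)$ and use the following rules, where unchanged parts of $\Theta$ are omitted.

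$$\frac{x:A\vdash t::B}{\lambda x.t::A\Rightarrow B}\qquad\frac{t::A\Rightarrow B\quad u::{!}A}{t\,u::B}\qquad\frac{x:A\vdash t::B\quad u::{!}A}{t[x\backslash u]::B}\qquad\frac{t::A}{{!}t::{!}A}\qquad\frac{t::{!}A}{\mathrm{der}\,t::A}$$

A term is *sorted* if it has a sort under some $\Theta$. It is *surface-sorted* if it has one when the premise of the rule for bangs is dropped.

**Proposition 9.** Sortedness is decidable, and it is preserved by $\to_F$ and by taking subterms. Sorted terms contain no clash. All terms $t^{\mathsf n}$ and $t^{\mathsf v}$ are sorted.

*Proof.* The rules are syntax-directed, so sortedness is an instance of first-order unification over infinite trees, which is decidable. Subterms of sorted terms are plainly sorted.

By induction on $t$, if $x:A\vdash t::B$ and $u::A$, then $t\{x\backslash u\}::B$. This shows that the second rewrite rule preserves sorts. The first rule turns the premises for an applied abstraction into those for a closure. The third cancels the rule for bangs against the rule for $\mathrm{der}$. The list context captures no variable, so it plays no role.

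A term $\mathtt L\langle\lambda x.t\rangle$ has only sorts $A\Rightarrow B$, and $\mathtt L\langle{!}t\rangle$ has only sorts ${!}A$. This excludes clashes.

Finally, let $D=D\Rightarrow D$ and $V=V\Rightarrow{!}V$. By induction on $t$, we have $t^{\mathsf n}::D$ when all variables have sort $D$, and $t^{\mathsf v}::{!}V$ when all variables have sort $V$. ∎

A head normal form is solved by substituting a term that erases its arguments. A sort tells us which eraser to choose for each variable, and this yields the following lemma (proof in Appendix A).

**Lemma 10.** Every surface-sorted surface normal form is meaningful.

**Theorem 11 (Operational Characterization).** For a sorted term $t$, the following are equivalent:

1. $t$ is meaningful;
2. $t$ is typable in $\mathcal B$;
3. $t$ is surface normalizing.

*Proof.* Theorem 3 gives (1)⇒(2), and Theorem 1 gives (2)⇒(3). If (3) holds, the surface normal form of $t$ is sorted by Proposition 9. It is meaningful by Lemma 10, and so is $t$ by Lemma 6(1). ∎

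The images of the two embeddings, treated separately in [12], are thus two instances of one statement.

We turn to the question of [9]. A resource approximant of a term is obtained by recursively replacing each bang ${!}s$ by a finite bag of approximants of $s$. The Taylor normal form $\mathrm{TNF}(t)$ collects the normal forms of the approximants of $t$. It is proved in [9] that $\mathrm{TNF}$ is invariant under $\to_F$, and that each element of $\mathrm{TNF}(t)$ approximates some full reduct of $t$.

**Corollary 12.** A sorted term $t$ is meaningful if and only if $\mathrm{TNF}(t)\neq\emptyset$.

*Proof.* If $t$ is meaningful, it has a surface normal form. The approximant of that normal form with all bags empty is normal, so it lies in $\mathrm{TNF}(t)$.

Conversely, suppose that a normal resource term approximates a reduct $t'$ of $t$. A surface redex of $t'$ would appear in the approximant, so $t'$ is surface normal. Since $t'$ is sorted, it is meaningful, and hence so is $t$. ∎

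Lemma 10 also covers normal forms without repeated variables (proof in Appendix A).

**Proposition 13.** A clash-free surface normal form in which each variable, free or bound, has at most one surface occurrence is meaningful.

## 5 Two Sorts for One Variable: Undecidability

We now show that Theorem 11 and Proposition 13 both fail, and fail undecidably, at the first step outside their hypotheses.

### 5.1 Forcing the Identity

A function that sends some abstraction to an abstraction, and some bang to a bang, can only be the identity.

**Lemma 14 (Forcing).** Suppose $\vdash s:M\to\sigma$ and $\vdash s:N\to\tau$. Assume that $\sigma$ and all members of $M$ are arrow types, and that $\tau$ and all members of $N$ are multitypes. Then $s\to_S^*I$, $M=[\sigma]$ and $N=[\tau]$.

*Proof.* By Theorem 1 and Lemma 4, $s$ surface-reduces to a surface normal form $\lambda y.t$ with both types. Thus $y:M\vdash t:\sigma$ and $y:N\vdash t:\tau$. The term $t$ is not a bang, because of $\sigma$, and not an abstraction, because of $\tau$. By Lemma 4, $t=y$. Rule (var) then gives $M=[\sigma]$ and $N=[\tau]$. ∎

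To handle $\mathcal H^*$ we need a context lemma in the style of Mason and Talcott [14]. *Evaluation contexts* are given by
$$\mathtt E::=\square\mid\mathtt E\,u\mid\mathrm{der}\,\mathtt E\mid u[x\backslash\mathtt E].$$
Write $t\sim u$ if $\mathtt E\langle t\rho\rangle{\Downarrow}\Leftrightarrow\mathtt E\langle u\rho\rangle{\Downarrow}$ for all closed $\mathtt E$ and all substitutions $\rho$ of closed terms for the free variables of $t$ and $u$. The proof of the next lemma is in Appendix B.

**Lemma 15 (Context Lemma).** We have $t\equiv u$ if and only if $t\sim u$.

Given an abstraction $a$, a bang $b$ and a variable $x$ free in neither, define the *guard*
$$\mathsf g(a,b)=(x\,{!}a)\,(x\,{!}b).$$
It is always a clash-free surface normal form. It is a full normal form when $a$ and $b$ are. Nevertheless, it behaves like the redex $a\,b$.

**Theorem 16 (Guards).** Let $a,a'$ be abstractions and $b,b'$ bangs, none containing $x$ free.

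1. $\mathsf g(a,b)$ is meaningful if and only if $a\,b$ is.
2. $\mathsf g(a,b)\equiv\mathsf g(a',b')$ if and only if $a\,b\equiv a'b'$.

*Proof.* We use two observations. First, $\mathsf g(a,b)\{x\backslash I\}\to_F^*a\,b$. Second, a derivation of $(s\,{!}a)(s\,{!}b):\sigma$ consists of derivations of
$$s:M\to K\to\sigma,\qquad{!}a:M,\qquad s:N\to K,\qquad{!}b:N.$$
Here $M$ contains only arrow types and $N$ only multitypes. So the two types of $s$ have the form required by Lemma 14.

(1) If $a\,b$ is meaningful, so is $\mathsf g(a,b)$, by the first observation and Lemma 6.

Conversely, let $(\Gamma;\sigma)$ be a testable typing of $\mathsf g(a,b)$. Then
$$\Gamma=(x:[M\to K\to\sigma,\ N\to K])+\Gamma_1+\Gamma_2,$$
with $\Gamma_1\vdash{!}a:M$ and $\Gamma_2\vdash{!}b:N$. As $\Gamma(x)$ is inhabited, Lemma 5(1) gives one term having both types in the empty environment. By Lemma 14, $M=[K\to\sigma]$ and $N=[K]$. Hence $\Gamma_1\vdash a:K\to\sigma$ and $\Gamma_2\vdash b:K$. So $(\Gamma_1+\Gamma_2;\sigma)$ is a testable typing of $a\,b$.

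(2) If the guards are equivalent, plug them into $(\lambda x.\square)\,{!}I$. By Lemma 6(1), $a\,b\equiv a'b'$.

Conversely, assume $a\,b\equiv a'b'$ and $\mathtt E\langle\mathsf g(a,b)\rho\rangle{\Downarrow}$. By Lemma 5(2), the closed term $\mathsf g(a,b)\rho$ is typable. The second observation and Lemma 14 give $\rho(x)\to_S^*I$. Therefore
$$\mathsf g(a,b)\rho=_F(a\,b)\rho\qquad\text{and}\qquad\mathsf g(a',b')\rho=_F(a'b')\rho.$$
Since $a\,b\sim a'b'$ by Lemma 15, we obtain $\mathtt E\langle\mathsf g(a',b')\rho\rangle{\Downarrow}$. By symmetry and Lemma 15, the guards are equivalent. ∎

### 5.2 Normal Forms Are as Hard as Arbitrary Terms

It is folklore that redexes can be frozen by inserting a fresh variable $z$. Define
$$y^\circ=y,\qquad(\lambda y.t)^\circ=\lambda y.t^\circ,\qquad({!}t)^\circ={!}t^\circ,$$
$$(t\,u)^\circ=(z\,{!}t^\circ)\,u^\circ,\qquad(\mathrm{der}\,t)^\circ=\mathrm{der}(z\,{!}t^\circ),\qquad(t[y\backslash u])^\circ=t^\circ[y\backslash z\,{!}u^\circ].$$
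A guard forces every successful test to unfreeze them. Put $\ulcorner t\urcorner=\mathsf g(\lambda z.t^\circ,{!}I)$, with $x$ and $z$ fresh for all terms under consideration.

**Corollary 17 (Universality of Normal Forms).** The term $\ulcorner t\urcorner$ is a full normal form of size linear in $|t|$. It is meaningful if and only if $t$ is. Moreover, $\ulcorner t\urcorner\equiv\ulcorner u\urcorner$ if and only if $t\equiv u$.

*Proof.* In $t^\circ$, every function part, every argument of $\mathrm{der}$ and every argument of a closure is $z$ or an application. So $t^\circ$ contains no redex. Since $I\,{!}s\to_S^*s$, we have $(\lambda z.t^\circ)\,{!}I\to_F^*t$. Apply Theorem 16 and Lemma 6(1). ∎

The hard instances can be chosen with finite sorts. We use the standard encoding of untyped terms as simply typed terms over two constants:
$$y^\bullet=y,\qquad(\lambda y.P)^\bullet=z_1\,(\lambda y.P^\bullet),\qquad(P\,Q)^\bullet=z_2\,P^\bullet Q^\bullet.$$
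For a closed $\lambda$-term $P$, put
$$G(P)=\mathsf g\big(\lambda f.f\,{!}I\,{!}I,\ \ {!}(\lambda z_1z_2.P^\bullet)^{\mathsf n}\big).$$

**Theorem 18 (Undecidability).** Meaningfulness is $\Sigma^0_1$-complete on the terms $G(P)$. Each of these terms has the following properties.

1. It is a clash-free full normal form, and in particular it is typable in $\mathcal B$.
2. Its only free variable is $x$, which occurs exactly twice. No other variable occurs at the surface.
3. If the two occurrences of $x$ are renamed apart, it becomes sorted, using only finite sorts.
4. All its proper subterms are meaningful.

*Proof.* Write $G(P)=\mathsf g(a,b)$. The term $P^\bullet$ is $\beta$-normal, and it $\beta$-reduces to $P$ once $z_1$ and $z_2$ are replaced by $I$. Thus $G(P)$ is a full normal form and
$$a\,b\to_F^*P^{\mathsf n}.\tag{$*$}$$
By Theorems 16 and 3, $G(P)$ is meaningful if and only if $P$ is solvable. Solvability of closed terms is $\Sigma^0_1$-complete, because partial recursive functions are $\lambda$-definable with undefinedness represented by unsolvability [5, Section 8.4]. Meaningfulness is $\Sigma^0_1$ by definition.

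Item (2) is clear. For (3), we have $a::A$ and $b::{!}B$, where
$$A=((o\Rightarrow o)\Rightarrow(o\Rightarrow o)\Rightarrow o)\Rightarrow o,\qquad B=((o\Rightarrow o)\Rightarrow o)\Rightarrow(o\Rightarrow o\Rightarrow o)\Rightarrow o.$$
Give the first occurrence of $x$ the sort $A\Rightarrow o\Rightarrow o$, and the second the sort ${!}B\Rightarrow{!}o$.

Renaming does not affect clashes, so (1) follows from (3), Proposition 9 and Theorem 1. Every proper subterm is a sorted normal form, so Lemma 10 gives (4). ∎

In CBN and CBV, an operational characterization consists of a subreduction and a decidable set of results. Theorem 18 rules out every characterization of this kind. It also shows that the inhabitation condition of Theorem 3 cannot be absorbed into any type system that is decidable on normal forms.

**Corollary 19.**

1. There is no relation $\to$ contained in $\to_F^*$ and no decidable set $R$ of terms such that the meaningful terms are exactly those that $\to^*$-reduce into $R$.
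2. No type system whose typability is decidable on full normal forms types exactly the meaningful terms.

*Proof.* The term $G(P)$ reduces only to itself. So either hypothesis would decide whether $G(P)$ is meaningful. ∎

By Böhm's theorem, two $\beta$-normal $\lambda$-terms are observationally equivalent exactly when they are $\eta$-convertible [5]. In dBang, no recursively enumerable relation can play the role of $\eta$-conversion (proof in Appendix B).

**Theorem 20.** The theory $\mathcal H^*$ is $\Pi^0_2$-complete on clash-free full normal forms without meaningless subterms.

## 6 Stratified and Full Genericity

The CBN statement of full genericity is false in dBang if read literally. The term ${!}(x\,x)$ is a meaningful full normal form, but replacing its meaningless subterm $x\,x$ changes that normal form. We show that meaningless subterms of the result are the only obstacle.

*Partial terms* $p,q$ may contain an inert constant $\bot$. Write $p\sqsubseteq q$ if $q$ is obtained from $p$ by replacing some occurrences of $\bot$ by partial terms. This order is compatible with all constructors and with substitution.

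Following [4], the *meaningful approximant* $\lfloor t\rfloor$ is obtained by replacing the maximal meaningless subterms of $t$ by $\bot$. The *truncation* $t|_k$ replaces the maximal subterms of depth $k+1$ by $\bot$, and $t|_\omega=t$.

**Lemma 21 (Lifting).** If $p\to_kq$ and $p\sqsubseteq p'$, then $p'\to_kq'$ for some $q'\sqsupseteq q$.

*Proof.* The left-hand sides of the rules do not mention $\bot$. So $p'$ has a redex of the same kind at the same position. Contract it, and use the compatibility of $\sqsubseteq$ with constructors and substitution. ∎

The next lemma uses nothing about meaningfulness beyond Lemma 6 and the meaningfulness of variables and bangs (proof in Appendix C).

**Lemma 22 (Approximation).**

1. If $t$ is meaningless, then $\lfloor\mathtt F\langle t\rangle\rfloor\sqsubseteq\mathtt F\langle u\rangle$ for all $\mathtt F$ and $u$.
2. If $t\to_ks$, then $\lfloor t\rfloor$ reduces in at most one $\to_k$-step to some $q\sqsupseteq\lfloor s\rfloor$.

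**Theorem 23 (Quantitative Stratified Genericity).** Let $k\in\mathbb N\cup\{\omega\}$, let $t$ be meaningless, and suppose $\mathtt F\langle t\rangle\to_k^i s$. There is $j\le i$ such that, for every term $u$,
$$\mathtt F\langle u\rangle\to_k^j s_u\quad\text{for some }s_u\sqsupseteq\lfloor s\rfloor.$$
If $s$ has no meaningless subterm of depth at most $k$, then $s_u|_k=s|_k$. In that case $s_u$ is $\to_k$-normal whenever $s$ is.

*Proof.* Write the given reduction as $t_0\to_k\dots\to_kt_i$. We show by induction on $l\le i$ that $\lfloor t_0\rfloor$ reduces in at most $l$ steps of $\to_k$ to some $q_l\sqsupseteq\lfloor t_l\rfloor$. Take $q_0=\lfloor t_0\rfloor$. Lemma 22(2) gives at most one step from $\lfloor t_l\rfloor$ to a partial term above $\lfloor t_{l+1}\rfloor$. Lemma 21 lifts that step to $q_l$, which defines $q_{l+1}$.

We obtain $\lfloor t_0\rfloor\to_k^jq_i\sqsupseteq\lfloor s\rfloor$, with $j\le i$ independent of $u$. By Lemma 22(1), $\lfloor t_0\rfloor\sqsubseteq\mathtt F\langle u\rangle$. Lifting the $j$ steps gives $s_u$.

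Under the additional hypothesis, $s|_k\sqsubseteq\lfloor s\rfloor\sqsubseteq s_u$. Every $\bot$ of $s|_k$ has depth $k+1$, so $s_u|_k=s|_k$. Finally, the truncation at $k$ determines whether a term has a redex of depth at most $k$. ∎

Call a full normal form $s$ *generic* if, whenever $t$ is meaningless and $\mathtt F\langle t\rangle\to_F^*s$, we have $\mathtt F\langle u\rangle\to_F^*s$ for every $u$.

**Corollary 24.**

1. *(Surface genericity.)* If $t$ is meaningless and $\mathtt F\langle t\rangle$ is meaningful, then every $\mathtt F\langle u\rangle$ is meaningful.
2. *(Full genericity.)* A full normal form is generic if and only if it has no meaningless subterm.
3. Every sorted full normal form is generic.

*Proof.* (1) Apply Theorem 23 with $k=0$ to a reduction $\mathtt T\langle\mathtt F\langle t\rangle\rangle\to_S^*{!}r$. Since $\lfloor{!}r\rfloor={!}\lfloor r\rfloor$, each $s_u$ is a bang.

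(2) If $s$ has no meaningless subterm, apply Theorem 23 with $k=\omega$. Conversely, let $s=\mathtt F\langle t\rangle$ with $t$ meaningless, and let $w$ be a fresh variable. Then $\mathtt F\langle w\rangle$ is a full normal form different from $s$, so $s$ is not generic.

(3) Every subterm of a sorted full normal form is meaningful, by Proposition 9 and Lemma 10. ∎

In particular, suppose that $\mathtt F\langle t\rangle$ is sorted, for instance because it lies in the image of either embedding. Then full genericity holds with no side condition, and the replacing term $u$ may be any dBang term.

## 7 Conclusion and Future Work

With one sort per variable, even an infinite one, dBang behaves like CBN and CBV: meaningfulness is surface normalization, and full genericity holds in its classical form. With one variable at two finite sorts, meaningfulness of normal forms is undecidable. Genericity survives for all terms, and it fails only at normal forms that themselves contain a meaningless subterm.

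Sortedness is sufficient but not necessary for the equivalence in Theorem 11. No decidable condition can be both, since that equivalence holds for $G(P)$ exactly when $P$ is solvable.

We have not described the restriction of $\mathcal H^*$ to sorted terms, which Theorem 20 leaves open for sorted normal forms. It would also be interesting to know whether an analogue of Lemma 14 holds in the calculus with pairs of [8].

## A Proofs of Section 4

**Proof of Lemma 10.** Define closed *erasers* $e(A,j)$ by
$$e(A,0)=e(o,j)={!}I,\qquad e(A\Rightarrow B,j+1)=\lambda y.e(B,j),\qquad e({!}A,j+1)={!}e(A,j).$$
Each eraser has the form $\lambda y_1\dots y_l.{!}r$ with $l\ge0$, and every $e({!}A,j)$ is a bang.

Let $t$ be a surface normal form with a surface sorting $\Theta\vdash t::A$, and let $m\ge0$. Let $\rho$ send each free variable $x$ of $t$ to some $e(\Theta(x),j_x)$ with $j_x\ge m+|t|$. We prove three claims by induction on $|t|$, for all $m$ and $\rho$.

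- (a) If $t$ is neutral, then $t\rho\to_S^*e(A,j)$ for some $j\ge m$.
- (b) If $t=\mathtt L\langle{!}s\rangle$, then $t\rho{\Downarrow}$.
- (c) In all cases, $(t\rho\,{!}r_1\cdots{!}r_l){\Downarrow}$ for some $r_1,\dots,r_l$.

When (a) or (b) applies, it implies (c). Variables and bangs are immediate. There are four other cases.

*Case $t=\lambda x.t_1$, with $A=B\Rightarrow C$.* Let $r=e(B,m+|t_1|)$, and let $\rho'$ extend $\rho$ by $x\mapsto r$. Then $t\rho\,{!}r\to_S^*t_1\rho'$, and (c) for $t_1$ applies.

*Case $t=t_1t_2$, with $t_1::B\Rightarrow A$ and $t_2::{!}B$.* The term $t_1$ is not $\mathtt L\langle{!}s\rangle$, by its sort, and not $\mathtt L\langle\lambda y.s\rangle$, by normality. So it is neutral. By (a) with $m+1$, we get $t_1\rho\to_S^*\lambda y.e(A,j)$ with $j\ge m$. By its sort, $t_2$ is neutral or of the form $\mathtt L\langle{!}s\rangle$, so $t_2\rho{\Downarrow}$ by (a) or (b). Hence $t\rho\to_S^*e(A,j)$.

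*Case $t=\mathrm{der}\,t_1$, with $t_1::{!}A$.* Its sort and normality make $t_1$ neutral. By (a) with $m+1$, we get $t_1\rho\to_S^*{!}e(A,j)$ with $j\ge m$. Hence $t\rho\to_S^*e(A,j)$.

*Case $t=t_1[x\backslash t_2]$, with $t_2::{!}B$.* Again $t_2$ is neutral. By (a) with $m+|t_1|+1$, we get $t_2\rho\to_S^*{!}e(B,j)$ with $j\ge m+|t_1|$. So $t\rho\to_S^*t_1\rho'$, where $\rho'$ extends $\rho$ by $x\mapsto e(B,j)$. If $t$ is neutral, or of the form $\mathtt L\langle{!}s\rangle$, then so is $t_1$. The three claims for $t_1$ therefore give those for $t$.

By (c), $t\rho$ is meaningful. By Lemma 6(2), so is $t$. ∎

**Proof of Proposition 13.** In a clash-free surface normal form, the surface subterms satisfy two conditions. Function parts, arguments of $\mathrm{der}$ and arguments of closures are neutral. Arguments of applications are neutral or of the form $\mathtt L\langle{!}s\rangle$.

We show by induction that such a term $t$, with no repeated surface variable, is surface-sorted. We show moreover that its sort can be prescribed arbitrarily if $t$ is neutral, and can be any ${!}A$ if $t=\mathtt L\langle{!}s\rangle$.

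- Variables and bangs are immediate, and for $\lambda x.t_1$ we sort $t_1$.
- To give $t_1t_2$ the sort $A$, sort $t_1$ at $o\Rightarrow A$ and $t_2$ at ${!}o$.
- To give $\mathrm{der}\,t_1$ the sort $A$, sort $t_1$ at ${!}A$.
- For $t_1[x\backslash t_2]$, first sort $t_1$ as prescribed. This assigns some sort $B$ to $x$. Then sort $t_2$ at ${!}B$.

A surface sorting depends only on the sorts of the variables that occur free at the surface. In the binary cases the two parts share no such variable, so their assignments can be merged. Lemma 10 concludes the proof. ∎

## B Proofs of Section 5

**Proof of Lemma 15.** A closed term $s$ satisfies $s{\Downarrow}$ if and only if $({!}I)[w\backslash s]$ is meaningful. One direction is clear. For the other, any typing of that closure gives $\vdash s:M$ for some $M$, and Lemma 5(1) applies.

Moreover, $t\rho=_F(\lambda y_1\dots y_l.t)\,{!}\rho(y_1)\cdots{!}\rho(y_l)$, where the $y_i$ form the domain of $\rho$, and likewise for $u$. So $t\equiv u$ implies $t\sim u$. We prove the converse in three steps.

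*Step 1: if $t\sim u$, then $\lambda y.t\sim\lambda y.u$.* Suppose $\mathtt E\langle(\lambda y.t)\rho\rangle{\Downarrow}$. This term has type $[\,]$, while the abstraction in the hole has an arrow type. Hence $\mathtt E=\mathtt E'\langle\square\,s\rangle$ with $\vdash s:M$ for some $M$. By Lemma 5(1), $s\to_S^*{!}r$, with $r$ closed.

Let $\rho'$ extend $\rho$ by $y\mapsto r$. Then $\mathtt E\langle(\lambda y.t)\rho\rangle\to_S^*\mathtt E'\langle t\rho'\rangle$, and likewise for $u$. From $t\sim u$ and Lemma 5(2) we get $\mathtt E\langle(\lambda y.u)\rho\rangle{\Downarrow}$. The other direction is symmetric.

*Step 2: let $a\sim a'$ be closed abstractions, and let $s$ have no free variable other than $f$. If $s\{f\backslash a\}{\Downarrow}$, then $s\{f\backslash a'\}{\Downarrow}$.* We use induction on the maximal length of a surface reduction from $s\{f\backslash a\}$, which is finite by Theorem 1.

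Descend from the root of $s$ into function parts, arguments of $\mathrm{der}$ and arguments of closures. No binder is crossed, so $s=\mathtt E\langle c\rangle$, where $c$ is an abstraction, a bang, or $f$.

Suppose first that $c\ne f$. If $\mathtt E=\square$, then $c$ is a bang, because $s\{f\backslash a\}$ has type $[\,]$, and we are done. Otherwise, typability of $s\{f\backslash a\}$ forces $c$ to form a redex with the innermost constructor of $\mathtt E$. So $s\to_Ss'$ for some $s'$, and this step is preserved by both substitutions. The induction hypothesis for $s'$ gives the claim.

Suppose now that $c=f$, and put $s_0=\mathtt E\langle a\rangle$. Then $s_0\{f\backslash a\}=s\{f\backslash a\}$, and $s_0$ falls under the case just treated. Hence $\mathtt E'\langle a\rangle{\Downarrow}$, where $\mathtt E'=\mathtt E\{f\backslash a'\}$ is closed. Since $a\sim a'$, we get $\mathtt E'\langle a'\rangle{\Downarrow}$. This term is $s\{f\backslash a'\}$.

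*Step 3: if $t\sim u$, then $t\equiv u$.* Suppose $\mathtt C\langle t\rangle{\Downarrow}$, where $\mathtt C=\mathtt T\langle\mathtt F\rangle$. Let $y_1,\dots,y_l$, with $l\ge1$, include the free variables of $t$ and $u$. Put $a=\lambda y_1\dots y_l.t$ and $a'=\lambda y_1\dots y_l.u$. By Step 1, $a\sim a'$.

Take $f$ fresh. Let $\theta$ send every other free variable of $\mathtt C\langle f\,{!}y_1\cdots{!}y_l\rangle$ to $I$, and let $s$ be the resulting instance. Then
$$s\{f\backslash a\}\to_F^*\mathtt C\langle t\rangle\theta\qquad\text{and}\qquad s\{f\backslash a'\}\to_F^*\mathtt C\langle u\rangle\theta.$$
Substitution preserves $\Downarrow$, so $\mathtt C\langle t\rangle\theta{\Downarrow}$. Step 2 and Lemma 5(2) give $\mathtt C\langle u\rangle\theta{\Downarrow}$. By Lemma 6(2) and (3), $\mathtt F\langle u\rangle$ is meaningful. We conclude by symmetry. ∎

**Proof of Theorem 20.** The relation $\equiv$ is $\Pi^0_2$, because meaningfulness is $\Sigma^0_1$. For hardness we reduce from totality of the $e$-th partial recursive function $\varphi_e$.

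By [5, Section 8.4], there is a closed $\lambda$-term $H$ such that $H\,\bar e\,\bar k=_\beta I$ if $\varphi_e(k)$ is defined, and $H\,\bar e\,\bar k$ is unsolvable otherwise. The fixed point theorem gives closed terms $U$ and $P_{e,k}$, the latter computable from $e$ and $k$, with
$$P_{e,k}=_\beta\lambda f.f\,(H\,\bar e\,\bar k)\,P_{e,k+1},\qquad U=_\beta\lambda f.f\,I\,U.$$
These terms are solvable. By Theorem 18 and its proof, $G(P_{e,0})$ and $G(U)$ are clash-free full normal forms without meaningless subterms. By Theorem 16(2) and $(*)$, they are equivalent if and only if $P_{e,0}^{\mathsf n}\equiv U^{\mathsf n}$. We show that this holds exactly when $\varphi_e$ is total.

Suppose $\varphi_e(k)$ is undefined. Apply both terms to $k$ copies of ${!}(\lambda yz.z)$, followed by ${!}(\lambda yz.y)$. The results are convertible with $(H\,\bar e\,\bar k)^{\mathsf n}$ and $I$ respectively. The first is meaningless and the second is meaningful.

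Suppose $\varphi_e$ is total. For closed $s$, the types of $\lambda f.f\,{!}I\,{!}s$ are exactly the types $[M\to N\to\tau]\to\tau$ such that $I$ has every type in $M$ and $s$ has every type in $N$. The members of $N$ are strictly smaller than the whole type. By Theorem 1 and induction on $\sigma$, it follows that, for all $k$,
$$\vdash P_{e,k}^{\mathsf n}:\sigma\quad\Longleftrightarrow\quad\vdash U^{\mathsf n}:\sigma.$$
So $P_{e,0}^{\mathsf n}$ and $U^{\mathsf n}$ have the same typings. Replacing subderivations shows that they have the same typings in every context. By Theorem 3, they are equivalent. ∎

## C Proofs of Section 6

**Proof of Lemma 22.** For every constructor $\mathrm{op}$, the definition of $\lfloor\cdot\rfloor$ gives
$$\lfloor\mathrm{op}(t_1,\dots,t_l)\rfloor\sqsubseteq\mathrm{op}(\lfloor t_1\rfloor,\dots,\lfloor t_l\rfloor),\tag{i}$$
with equality when $\mathrm{op}(t_1,\dots,t_l)$ is meaningful. In particular $\lfloor t\rfloor\sqsubseteq t$. Item (1) follows by induction on $\mathtt F$.

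Next we show, by induction on $t$, that
$$\lfloor t\{x\backslash u\}\rfloor\sqsubseteq\lfloor t\rfloor\{x\backslash\lfloor u\rfloor\}.\tag{ii}$$
If $t$ is meaningless, the left-hand side is $\bot$ by Lemma 6(2). If $t$ is a variable, the two sides are equal. Otherwise $\lfloor t\rfloor=\mathrm{op}(\lfloor t_1\rfloor,\dots,\lfloor t_l\rfloor)$, and we use (i) and the induction hypothesis.

We prove (2) by induction on the context of the step, showing also that the simulating step has the same depth. If $t$ is meaningless, so is $s$ by Lemma 6(1), and we take $q=\bot$ with no step. So let $t$ be meaningful.

If the step occurs inside an immediate subterm, then (i) is an equality for $t$. We apply the induction hypothesis to that subterm, and then (i) to $s$.

If the step occurs at the root, all surface subterms of $t$ are meaningful by Lemma 6(3). Write $\lfloor\mathtt L\rfloor$ for the list context obtained by applying $\lfloor\cdot\rfloor$ to each argument in $\mathtt L$. According to the rule used, $\lfloor t\rfloor$ is the left-hand side of one of the steps
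$$\lfloor\mathtt L\rfloor\langle\lambda x.\lfloor t_1\rfloor\rangle\,\lfloor t_2\rfloor\ \mapsto\ \lfloor\mathtt L\rfloor\langle\lfloor t_1\rfloor[x\backslash\lfloor t_2\rfloor]\rangle,$$
$$\lfloor t_1\rfloor[x\backslash\lfloor\mathtt L\rfloor\langle{!}\lfloor t_2\rfloor\rangle]\ \mapsto\ \lfloor\mathtt L\rfloor\langle\lfloor t_1\rfloor\{x\backslash\lfloor t_2\rfloor\}\rangle,$$
$$\mathrm{der}\,\lfloor\mathtt L\rfloor\langle{!}\lfloor t_1\rfloor\rangle\ \mapsto\ \lfloor\mathtt L\rfloor\langle\lfloor t_1\rfloor\rangle.$$
In each case the right-hand side is above $\lfloor s\rfloor$, by (i) and, in the second case, (ii). ∎
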